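\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Main theorem}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem*{remA}{Remark 1}
\newtheorem*{remB}{Remark 2}
\newtheorem*{remC}{Remark 3}
\newtheorem*{remD}{Remark 4}

\newcommand\A{{\mathbb A}}
\newcommand\CC{{\mathbb C}}
\newcommand\QQ{{\mathbb Q}}
\newcommand\Z{{\mathbb Z}}
\newcommand\PP{{\mathbb P}}
\newcommand\LL{{\mathbb L}}
\newcommand\Gm{{\mathbb G}_m}
\newcommand\ue{{\underline e}}
\newcommand\uf{{\underline f}}
\newcommand\udim{{\underline{\dim}\,}}
\newcommand\inn{{\mathrm{in}}}
\newcommand\out{{\mathrm{out}}}
\DeclareMathOperator{\Gr}{Gr}
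\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\ind}{ind}

\title[Murphy's law for cluster variables]{Murphy's law for quiver Grassmannians of cluster variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The coefficients of a cluster variable are Euler characteristics of quiver Grassmannians for a quiver with potential. It has been an open problem whether these varieties always decompose into affine spaces. We show that they do not, already for quivers with four vertices. They can have irrational components and odd cohomology, and they need not have polynomial point count.

More generally, these varieties are universal. Up to free parameters, every affine variety defined over $\overline\QQ$ occurs as an open subset of one of them, for every choice of a nondegenerate potential. After a localization, their classes in the Grothendieck ring generate the classes of all varieties defined over $\QQ$.
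\end{abstract}

\maketitle

\section*{Introduction}

\subsection*{Motivation}
Caldero and Chapoton (\cite{CC}) for Dynkin quivers, and Derksen, Weyman and Zelevinsky (\cite{DWZ2}) for all skew-symmetric cluster algebras, express cluster variables through Euler characteristics of quiver Grassmannians. These numbers are nonnegative by the positivity theorem of Lee and Schiffler (\cite{LS}). The simplest geometric explanation would be that the varieties are built from affine cells, and that the coefficients count the cells.

There is much evidence for this when the quiver is acyclic. In this case the varieties are smooth (\cite{CR}), have no odd cohomology (\cite{Nak}, \cite{Qin}) and have polynomial point count (\cite{Qin}). Their cohomology is algebraic by a theorem of Cerulli Irelli, Esposito, Franzen and Reineke (\cite{CEFR}). Cell decompositions were constructed by Lorscheid and Weist in finite and affine types $A$ and $D$ (see \cite{LW}), in \cite{CEFR} for all finite and affine types, and by Rupel and Weist (\cite{RW}) in rank two. The problem of finding cell decompositions for all cluster variables, if they exist, is recorded by Alvarez and Lee (\cite{AL}).

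In the opposite direction, every projective variety is a quiver Grassmannian (\cite{Rei}, \cite{Hil}, \cite{Rin}), and Lorscheid and Weist (\cite{LW}) find negative Euler characteristics for every wild quiver. These results use representations that do not belong to cluster variables. They leave room for the hope that the varieties arising in cluster theory are all well behaved.

We show in this paper that this hope fails: once oriented cycles are allowed, arbitrary algebraic geometry appears in the quiver Grassmannians of cluster variables.

\subsection*{Definition}
We work over $\CC$. Varieties are reduced, but possibly reducible, and the quiver Grassmannian $\Gr_\ue(M)$ is the variety of subrepresentations of $M$ with dimension vector $\ue$. A \emph{cell decomposition} is a finite partition into locally closed subvarieties that are affine spaces. We write $\LL=[\A^1]$ in the Grothendieck ring of complex varieties.

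Let $Q$ be a quiver without loops and $2$-cycles. A potential $W$ on $Q$ is \emph{nondegenerate} if no sequence of mutations of $(Q,W)$ produces a $2$-cycle. Given such a potential, \cite{DWZ2} attaches to each cluster variable a representation $M$ of $(Q,W)$ for which $\sum_\ue\chi(\Gr_\ue(M))\,y^\ue$ is the $F$-polynomial of the variable. We call these varieties $\Gr_\ue(M)$ the \emph{cluster Grassmannians} of $(Q,W)$.

\begin{thmA}\
\begin{enumerate}
\item\label{main1} Let $Y$ be an affine variety defined over $\overline\QQ$. There are a quiver, a cluster variable and a dimension vector with the following property. For every nondegenerate potential, the corresponding cluster Grassmannian has an open subset that is isomorphic to an open subset of some $Y\times\A^r$ which maps onto $Y$.
\item\label{main2} Let $Y$ be a variety defined over $\QQ$. After multiplication by finitely many factors $\LL^m-1$ with $m\geq1$, the class $[Y]$ is a $\Z[\LL]$-linear combination of classes of cluster Grassmannians.
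\item\label{main3} Let $d\geq3$. There are a quiver with four vertices, a nondegenerate potential and a cluster variable with the following property. One of its Grassmannians has an irreducible component birational to $Y\times\A^r$, where $Y$ is a smooth plane curve of degree $d$. Another has nonzero odd cohomology and does not have polynomial point count. Neither has a cell decomposition.
\end{enumerate}
\end{thmA}

\begin{remA}
By part \eqref{main1}, every singularity of a variety over $\overline\QQ$ occurs on a cluster Grassmannian up to a smooth factor. This is Murphy's law in the sense of Vakil (\cite{Vak}), for varieties in place of schemes. One cannot ask that every projective variety be itself a cluster Grassmannian, since positivity excludes curves of genus at least $2$.
\end{remA}

\begin{remB}
Efimov (\cite{Efi}) describes quantum cluster variables by the cohomology of sheaves of vanishing cycles, and Davison (\cite{Dav}) proves that this cohomology is pure of Tate type. Parts \eqref{main2} and \eqref{main3} show that no such statement holds for the ordinary cohomology of cluster Grassmannians.
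\end{remB}

\begin{remC}
All our quivers have oriented cycles. We do not settle the conjecture of \cite{CEFR} that cell decompositions exist for rigid representations of acyclic quivers. The main theorem shows that neither this conjecture nor its known cohomological consequences extend to arbitrary seeds.
\end{remC}

\begin{remD}
Several ingredients have earlier sources. Part \eqref{main1} uses Mn\"ev's universality theorem (\cite{Mn}) in the form given by Lafforgue (\cite{Laf}). The passage from matroids to part \eqref{main2} follows an idea of Belkale and Brosnan (\cite{BB}). Determinantal plane curves appear as quiver Grassmannians of nonrigid Kronecker representations in \cite[Section 3]{DWZ2}. Our mutation sequence $\rho$ is a reddening sequence, obtained by conjugation as in \cite{Mul}. What is new is the transfer of Grassmannians of nonrigid representations into cluster Grassmannians.
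\end{remD}

\subsection*{Proof of the main theorem}
In section \ref{sec:construction}, we construct representations $N^k$ of compatible cluster variables, indexed by a set $K$ of vertices, such that $N^k$ is one-dimensional at $k$. Each $N^k$ has a canonical subquotient $X^k$, and the sum $X=\bigoplus X^k$ can be far from rigid. Both general Kronecker representations and arbitrary arrangements of coordinate subspaces arise in this way.

In section \ref{sec:geometry}, we mutate at all vertices in $K$. This creates jumping fibres over $\Gr_\uf(X)$. As a result, an affine bundle over an open part of $\Gr_\uf(X)$ becomes an open subset of a cluster Grassmannian (Proposition \ref{prop:open}). Moreover, the class of $\Gr_\uf(X)$ can be recovered from classes of cluster Grassmannians (Proposition \ref{prop:class}).

For coordinate subspaces, this yields all realization spaces of simple matroids of rank $3$ (Theorem \ref{thm:matroid}), and part \eqref{main1} follows (Corollary \ref{cor:murphy}). The same representations give part \eqref{main2} (Theorem \ref{thm:classes}). Kronecker representations give part \eqref{main3} (Theorem \ref{thm:four}).

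\subsection*{Complementary results}
We also obtain the following.
\begin{itemize}
\item For some quivers, cell decompositions fail for every nondegenerate potential (Corollary \ref{cor:birational}).
\item Every irreducible variety over $\overline\QQ$ is stably birational to a component of a cluster Grassmannian (Corollary \ref{cor:birational}).
\item There is an explicit counterexample that is reached by nine mutations (Example \ref{ex:nine}).
\end{itemize}

\section{Background on mutations}

We compose paths from right to left. An arrow $p\to q$ acts on a representation by a linear map $M_p\to M_q$, and it defines a morphism $\hat P_q\to\hat P_p$ between the indecomposable projective modules of the completed Jacobian algebra. The papers \cite{Pl1} and \cite{Pl2} use right modules, so we apply their results to the opposite quiver. Throughout this section, $(Q,W)$ is nondegenerate.

\subsection{Representations}\label{sec:DWZ}
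We recall a construction from \cite[Section 10]{DWZ1}. Let $M$ be a representation and $k$ a vertex. Put $M_\inn=\bigoplus_{p\to k}M_p$ and $M_\out=\bigoplus_{k\to q}M_q$, with one summand for each arrow. We use the same notation for families of subspaces of the $M_p$. There are maps
\[
M_\inn\xrightarrow{\ \alpha_k\ }M_k\xrightarrow{\ \beta_k\ }M_\out\xrightarrow{\ \gamma_k\ }M_\inn .
\]
The first two are given by the arrows. The entries of $\gamma_k$ are second derivatives of $W$, hence combinations of paths of positive length.

The mutation $\mu_kM$ keeps all spaces and arrows away from $k$. It has new arrows, acting by the entries of $\beta_k\alpha_k$. The space $M_k$ is replaced by a space $\bar M_k$, and the reversed arrows act by maps $\bar\alpha_k:M_\out\to\bar M_k$ and $\bar\beta_k:\bar M_k\to M_\inn$. Their definition gives
\begin{equation}\label{eq:DWZ}
\ker\bar\alpha_k=\im\beta_k,\qquad \im\bar\beta_k=\ker\alpha_k,\qquad \bar\beta_k\bar\alpha_k=-\gamma_k .
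\end{equation}
The subsequent removal of $2$-cycles replaces the Jacobian algebra by an isomorphic one and does not affect quiver Grassmannians. If $H$ is a set of pairwise nonadjacent vertices, then the mutations at its elements commute, and their product $\mu_H$ is computed by applying this construction at all $k\in H$ at once.

\subsection{The cluster category}
We need the following facts about the cluster category of $(Q,W)$, a triangulated category with shift $\Sigma$ (\cite{Ami}, \cite{KY}). They hold without finiteness assumptions on the Jacobian algebra; see \cite[Sections 2 and 3]{Pl1} and \cite[Sections 2.6, 3 and 4]{Pl2}.

\begin{itemize}
\item[(C1)] There is an object $T=\bigoplus T_p$ with $\Hom(T,\Sigma T)=0$ and $\Hom(T_p,T_q)=\Hom(\hat P_p,\hat P_q)$. For each vertex $k$, there are triangles
\[
T_k\to\bigoplus_{p\to k}T_p\to T_k^*\to\Sigma T_k,\qquad
T_k^*\to\bigoplus_{k\to q}T_q\to T_k\to\Sigma T_k^* ,
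\]
in which the maps from and to $T_k$ are given by the arrows. Up to sign, the composition $\bigoplus T_p\to T_k^*\to\bigoplus T_q$ is the matrix of second derivatives of $W$. The object $\mu_kT$, in which $T_k^*$ replaces $T_k$, plays the role of $T$ for $\mu_k(Q,W)$.
\end{itemize}
Let $G$ and $G'$ be iterated mutations of $T$, and let $E$ be an indecomposable summand of $G'$.
\begin{itemize}
\item[(C2)] The functor $F_G=\Hom(\Sigma^{-1}G,-)$ takes values in modules over the Jacobian algebra belonging to $G$. It kills $G$, sends $\Sigma^{-1}G_p$ to the projective module at $p$, and is full on the summands of $G'$. The module $F_GE$ is finite dimensional, and it is the representation of the cluster variable corresponding to $E$. Replacing $G$ by $\mu_kG$ amounts to the mutation of section \ref{sec:DWZ}.
\item[(C3)] There is a triangle $G^1\to G^0\to E\to\Sigma G^1$, where $G^0$ and $G^1$ are sums of objects $G_p$ and have no common summand. The index $c=\ind_GE=[G^0]-[G^1]$ is the $g$-vector of $E$. When $G$ is mutated at $j$, the entry $c_j$ changes sign, and for $p\neq j$ the entry $c_p$ becomes
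\begin{equation}\label{eq:rule}
c_p+c_j\cdot\#\{j\to p\}\quad\text{if }c_j\geq0,\qquad\quad c_p+c_j\cdot\#\{p\to j\}\quad\text{if }c_j\leq0 .
\end{equation}
\end{itemize}
The rule \eqref{eq:rule} is invertible. It also describes how the numbers $c_p=\#\{k\to p\}-\#\{p\to k\}$, with $p\neq k$, change under quiver mutation at a vertex $j\neq k$.

\section{Cluster variables with prescribed subquotients}\label{sec:construction}

\subsection{The quiver}\label{sec:quiver}
Fix positive integers $n,a,b$ with $a\leq nb$, nonempty finite sets $L$ and $K$, and subsets $L_k\subseteq L$ for $k\in K$. We assume that all $L_k$ have the same cardinality and that
\[
\kappa\ =\ na\,|L_k|-b\ \geq\ 2 .
\]
The \emph{base quiver} $B$ has the vertices $o$, $w$ and $u\in L$. It has $n$ arrows $o\to u$ and $n$ arrows $u\to w$ for each $u\in L$, and $n^2|L|-1$ arrows $w\to o$.

The quiver $Q$ arises from $B$ by adding the vertices $k\in K$ and one more vertex $t$. For each $k\in K$, we add
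\[
a\text{ arrows }u\to k\text{ for every }u\in L_k,\qquad b\text{ arrows }k\to o,\qquad\text{one arrow }k\to t .
\]
The vertex $t$ is only needed in Lemma \ref{lem:variable}, and we omit it if $|K|=1$.

Let $W$ be any nondegenerate potential on $Q$. Its restriction to $B$ is nondegenerate by \cite[Corollary 22]{Lab}. We denote the Jacobian algebra of this restriction by $\Lambda$, and its indecomposable projective modules by $P_p$.

\subsection{The mutation sequence}
Let $\rho$ be the sequence of mutations at
\[
L,\ o,\ w,\ o,\ L,\ o,\ L,
\]
read from left to right, where $L$ stands for all its elements. The table below shows the base quiver after each step, with $\Rightarrow$ denoting $n$ arrows. It also follows four vectors $(c_o,c_u,c_w)$ under the rule \eqref{eq:rule}. Here $\delta$ equals $1$ for one fixed $u\in L$ and $0$ for the others. For a fixed $k\in K$, we put $a_u=a$ if $u\in L_k$ and $a_u=0$ otherwise.
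\[
\small
\begin{array}{c|c|c|c|c|c}
 & B & (0,0,-1) & (-1,0,0) & (0,-\delta,0) & (b,-a_u,0)\\ \hline
L & w\Rightarrow u\Rightarrow o\to w & (0,0,-1) & (-1,0,0) & (-n,\delta,0) & (-\kappa,a_u,0)\\
o & w\to o\Rightarrow u & (0,0,-1) & (1,-n,0) & (n,\delta-n^2,0) & (\kappa,a_u-n\kappa,0)\\
w & w\leftarrow o\Rightarrow u & (0,0,1) & (1,-n,0) & (n,\delta-n^2,0) & (\kappa,a_u-n\kappa,0)\\
o & w\to o\Leftarrow u & (0,0,1) & (-1,0,1) & (-n,\delta,n) & (-\kappa,a_u,\kappa)\\
L & w\to o\Rightarrow u & (0,0,1) & (-1,0,1) & (0,-\delta,n) & (b,-a_u,\kappa)\\
o & w\Rightarrow u\Rightarrow o\to w & (0,0,1) & (1,0,0) & (0,-\delta,n) & (-b,nb-a_u,\kappa)\\
L & B & (0,0,1) & (1,0,0) & (0,\delta,0) & (b',a_u-nb,\kappa)
\end{array}
\]
In the last entry, $b'=-b+n\sum_u(nb-a_u)$. Let $(Q',W')$ be the result of applying $\rho$ to $(Q,W)$.

\begin{lemma}\label{lem:arrows}
The quiver $Q'$ contains $B$ as a full subquiver. The vertices in $K$ are pairwise nonadjacent in $Q'$. For each $k\in K$, there are $\kappa$ arrows $k\to w$, and every arrow ending in $k$ starts in $L\cup\{o\}$.
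\end{lemma}

\begin{proof}
The last column of the table gives the arrows between $k$ and $B$, and the arrows at $t$ do not change. Let $k\neq l$ be in $K$. Since $|L_k|=|L_l|$, some permutation of $L$ exchanges $L_k$ and $L_l$. It extends to an automorphism of the full subquiver on $B\cup\{k,l\}$ that exchanges $k$ and $l$. Each step of $\rho$ preserves this symmetry. As $Q'$ has no $2$-cycles, it has no arrow between $k$ and $l$.
\end{proof}

\begin{lemma}\label{lem:base}
Up to right-equivalence, $B$ has a unique nondegenerate potential, namely
\[
\sum_{u\in L}\ \sum_{i,j=1}^n z_{u,ij}\,x_{u,i}\,y_{u,j}.
\]
Here $y_{u,j}:o\to u$ and $x_{u,i}:u\to w$ are the arrows, and the $z_{u,ij}$ span the space of arrows $w\to o$, subject to the single relation $\sum_{u,i}z_{u,ii}=0$. In these coordinates, there is an element $\omega\in\Lambda$ such that
\begin{equation}\label{eq:relations}
x_{u,i}\,y_{u,j}=\delta_{ij}\,\omega,\qquad\sum_i z_{u,ij}\,x_{u,i}=0,\qquad\sum_j y_{u,j}\,z_{u,ij}=0 .
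\end{equation}
The trivial path at $o$, the $y_{u,j}$ and $\omega$ form a basis of $P_o$.
\end{lemma}

\begin{proof}
The quiver $\mu_o\mu_LB$ is acyclic, so its only potential is zero. Mutation is an involution on right-equivalence classes (\cite[Theorem 5.7]{DWZ1}), which proves uniqueness.

Mutating back at $o$ gives an arrow $c:o\to w$ and a sum of $n|L|$ triangles through $c$. Mutating next at $L$ gives the potential $\sum z_{u,ii}\,c+\sum z_{u,ij}x_{u,i}y_{u,j}$, with independent arrows $z_{u,ij}$. The reduction removes $c$ and $\sum z_{u,ii}$, and it leaves the stated potential.

Its cyclic derivatives are the homogeneous relations \eqref{eq:relations}. They imply $z_{u,ij}\,\omega=\sum_{i'}z_{u,i'j}\,x_{u,i'}\,y_{u,i}=0$, which gives the basis of $P_o$.
\end{proof}

Let $G$ be the result of applying $\rho$ to $T$, and put $F=F_G$. Note that $G_q=T_q$ for every vertex $q$ outside $B$.

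\begin{lemma}\label{lem:projective}
The representations of $(Q',W')$ supported on $B$ can be identified with the $\Lambda$-modules in such a way that $FT_p=P_p$ for all $p$ in $B$, and $F$ acts on morphisms between these $T_p$ by the projection from the Jacobian algebra of $(Q,W)$ to $\Lambda$.
\end{lemma}

\begin{proof}
Let $p$ be in $B$. By the table, the restriction of $\ind_TG_p$ to $B$ is $-[T_p]$. So (C3) gives a triangle $T_p\oplus E^1\to E^0\to G_p\to\Sigma(T_p\oplus E^1)$, where $E^0$ and $E^1$ are sums of objects $G_q$ with $q$ outside $B$. Applying $F$, we obtain an exact sequence
\[
F\Sigma^{-1}E^0\to F\Sigma^{-1}G_p\to FT_p\to0 .
\]
Moreover, $FT_p$ vanishes outside $B$ since $\Hom(T,\Sigma T)=0$. Hence $FT_p$ is the largest quotient of the projective module at $p$ that is supported on $B$. In other words, the $FT_p$ are the indecomposable projective modules for the Jacobian algebra $\Lambda'$ of the restriction of $W'$ to $B$. In particular, $\Lambda'$ is finite dimensional.

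By (C2), the map $\End(T)\to\End(FT)$ is surjective, and it kills the idempotents outside $B$. It therefore induces a surjection $\Lambda\to\Lambda'$ that preserves the vertices. The two algebras are isomorphic by Lemma \ref{lem:base}, so this surjection is bijective.
\end{proof}

\subsection{The subquotients}
For $k\in K$, let $N^k=FT_k^*$. This is the representation of a cluster variable for $(Q',W')$. We put $N=\bigoplus_kN^k$.

\begin{lemma}\label{lem:variable}
For every $H\subseteq K$, each quiver Grassmannian of $\mu_HN$ is isomorphic to a cluster Grassmannian of $\mu_H(Q',W')$.
\end{lemma}

\begin{proof}
This is clear if $|K|=1$. Otherwise, the arrows of $\mu_KQ$ that start in $t$ consist of one arrow to each $k\in K$. So mutation of $\mu_KT$ at $t$ produces an object $E$ with a triangle $E\to\bigoplus T_k^*\to T_t\to\Sigma E$. The object $T_t$ is a summand of $\mu_HG$. Applying $F_{\mu_HG}$, we find an exact sequence $\hat P_t\to M\to\mu_HN\to0$, where $M$ is the representation of a cluster variable.

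Since $\mu_HN$ vanishes at $t$, the kernel $M'$ of $M\to\mu_HN$ is the subrepresentation generated by $M_t$. Every subrepresentation of dimension $\ue+\udim M'$ contains $M_t$, and hence $M'$. Thus $\Gr_\ue(\mu_HN)\cong\Gr_{\ue+\udim M'}(M)$.
\end{proof}

The cluster variable in this proof does not depend on $W$. Neither do the dimension vectors, since they can be read off from $F$-polynomials.

The two triangles in (C1) and Lemma \ref{lem:projective} give exact sequences
\begin{equation}\label{eq:N}
0\to A^k\to N^k\qquad\text{and}\qquad\hat P_k\to N^k\to P_o^b\to0,\qquad\text{where }A^k=\bigoplus_{u\in L_k}P_u^a .
\end{equation}
Let $R^k$ be the kernel of $N^k\to P_o^b$, and let $X^k$ be the image of $A^k$ in $P_o^b$. By (C1), the module $X^k$ is generated by vectors
\[
h_c\in(P_o^b)_u=\CC^n\otimes\CC^b,\qquad\text{one for each arrow }c:u\to k\text{ of }Q,
\]
whose coordinates are the coefficients in $W$ of the $3$-cycles through $c$. In particular, $X^k$ lies in $\rad P_o^b$ and vanishes at $o$.

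\begin{lemma}\label{lem:thin}
The module $N^k$ has dimension $1$ at $k$ and vanishes at all other vertices outside $B$. Its subrepresentation $R^k$ is generated by $N^k_k$, and $A^k$ is its largest subrepresentation that vanishes at $k$. Moreover, $A^k\cap R^k=\rad R^k$.
\end{lemma}

\begin{proof}
For $q$ outside $B$, we have $N^k_q=\Hom(T_q,\Sigma T_k^*)$. By the second triangle in (C1), this is the quotient of $\Hom(T_q,T_k)$ by all paths of positive length. This proves the first claim, and the claim on $R^k$ follows from \eqref{eq:N}.

A subrepresentation that vanishes at $k$ is a $\Lambda$-module. So it is a sum of images of maps $FT_p\to N^k$ with $p$ in $B$. Such a map comes from a morphism $T_p\to T_k^*$. This morphism factors through $\bigoplus_{u\to k}T_u$ because $\Hom(T_p,\Sigma T_k)=0$. Hence the subrepresentation lies in $A^k$. The last claim follows since $\rad R^k$ has codimension $1$ in $R^k$ and vanishes at $k$.
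\end{proof}

From now on we make the following assumption, which we will verify in the applications.
\begin{itemize}
\item[$(*)$] For all $k\in K$ and $u\in L_k$, the vectors $h_c$ for $c:u\to k$ are linearly independent, and $X^k_w=(P_o^b)_w$.
\end{itemize}
We write $A$, $R$ and $X$ for the direct sums over $k\in K$, so that $X=A/(A\cap R)$. Let $D\subseteq A$ be the subrepresentation generated by $A_o$, and let $C\subseteq N$ be the preimage of $\bigoplus_k\rad P_o^b$. The maps $\alpha_k,\beta_k,\gamma_k$ will always refer to the representation $N$ of $(Q',W')$.

\begin{lemma}\label{lem:gamma}
We have $D\subseteq A\cap R$ and $A\subseteq C$. Furthermore, $C_o=D_o$ and $C_p=N_p$ for $p\neq o$. For every $k\in K$, the maps $\alpha_k$ and $\beta_k$ are nonzero, and
\[
\gamma_k(C_\out)\subseteq D_\inn .
\]
\end{lemma}

\begin{proof}
By Lemma \ref{lem:thin}, $R$ and $A\cap R$ agree on $B$. Since $X$ and $\rad P_o$ vanish at $o$, we get $D_o=A_o=R_o=C_o$. The first two sentences follow.

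If $\alpha_k$ were zero, then the spaces $N^k_p$ for $p\neq k$ would form a subrepresentation. It would equal $A^k$, which contradicts $X_o=0$. If $\beta_k$ were zero, then $\rad R^k=0$ and $A^k$ would embed into $P_o^b$. This is impossible since $\dim A^k_w\geq na|L_k|>b$.

Let $u\in L$. Every path of positive length in $B$ that ends in $u$ passes through $o$. Hence $(A/D)_u$ is spanned by the generators of $A$ at $u$, and $(*)$ shows that it embeds into $X_u$. Thus $R_u=D_u$. The radical of $C/R=\bigoplus_k\rad P_o^b$ is concentrated at $w$, so $(\rad C)_u\subseteq D_u$. Also $(\rad C)_o\subseteq C_o=D_o$. The entries of $\gamma_k$ map $C$ into $\rad C$, and by Lemma \ref{lem:arrows} they end in $L\cup\{o\}$. This proves the last claim.
\end{proof}

\section{Quiver Grassmannians after mutation}\label{sec:geometry}

\subsection{The common base}
Let $\uf$ be a dimension vector with $\Gr_\uf(X)\neq\emptyset$, and put $\ue=\uf+\udim(A\cap R)$. Let $Z$ be the variety of all families $U=(U_p)_{p\in B}$ of subspaces $U_p\subseteq N_p$ of dimension $e_p$ that are stable under the arrows of $B\subseteq Q'$ and satisfy $\beta_k\alpha_k(U_\inn)\subseteq U_\out$ for all $k\in K$. Since $\dim N_k=1$, we have $Z=Z_k'\cup Z_k''$ for each $k$, where
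\[
Z_k'=\{U\in Z\mid U_\inn\subseteq\ker\alpha_k\},\qquad Z_k''=\{U\in Z\mid\im\beta_k\subseteq U_\out\}.
\]
For $J\subseteq K$, let $Z_J$ be the intersection of the $Z_k'$ for $k\in J$ and the $Z_l''$ for $l\notin J$. These closed subsets cover $Z$.

Adding the lines $N_l$ for $l\notin J$ identifies $Z_J$ with a quiver Grassmannian of $N$. In particular, $\gamma_k(U_\out)\subseteq U_\inn$ for all $U\in Z$. By Lemma \ref{lem:thin}, the subrepresentations in this Grassmannian contain $R^l$ for $l\notin J$ and project into $A^k$ for $k\in J$. Hence $Z_J$ is a quiver Grassmannian of the $\Lambda$-module
\begin{equation}\label{eq:ZJ}
\bigoplus_{k\in J}A^k\ \oplus\ \bigoplus_{l\notin J}P_o^b .
\end{equation}
The intersection of all $Z_J$ is $Z_K\cap Z_\emptyset$. It consists of the subrepresentations $U$ with $A\cap R\subseteq U\subseteq A$, and we identify it with $\Gr_\uf(X)$.

By section \ref{sec:DWZ}, a subrepresentation of $\mu_KN$ that has dimension vector $\ue$ on $B$ consists of a point $U\in Z$ together with subspaces
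\begin{equation}\label{eq:fibre}
\bar\alpha_k(U_\out)\ \subseteq\ \bar U_k\ \subseteq\ \bar\beta_k^{-1}(U_\inn)\qquad(k\in K).
\end{equation}
We will use two different choices for the dimensions of the $\bar U_k$.

\subsection{An open subset}
Let $Z^\circ$ be the interior in $Z$ of the locus where $U_o=D_o$. By an affine bundle, we mean a torsor under a vector bundle.

\begin{prop}\label{prop:open}
Let $S$ be an open subset of $\Gr_\uf(X)$ that is contained in $Z^\circ$. Then a cluster Grassmannian of $\mu_K(Q',W')$ has an open subset that is an affine bundle over $S$. If $S$ is affine and the tautological subbundles and quotient bundles of $\Gr_\uf(X)$ are trivial on $S$, then this open subset is isomorphic to $S\times\A^r$ for some $r$.
\end{prop}

\begin{proof}
We consider the quiver Grassmannian of $\mu_KN$ given by \eqref{eq:fibre} with
\[
\dim\bar U_k=(\dim U_\out-1)+(\dim U_\inn-\dim D_\inn).
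\]
It is a cluster Grassmannian by Lemma \ref{lem:variable}. For $U\in Z^\circ$, we have $D\subseteq U\subseteq C$ by Lemma \ref{lem:gamma}. So on the preimage of $Z^\circ$, the map $\bar\beta_k$ induces a morphism of vector bundles
\[
\pi_k:\bar U_k\longrightarrow U_\inn/D_\inn .
\]
Let $O$ be the open subset of this preimage on which all $\pi_k$ are surjective.

We claim that $O$ lies over $\Gr_\uf(X)$. At a point of $O$, we have $U_\inn\subseteq\im\bar\beta_k+D_\inn=\ker\alpha_k$ by \eqref{eq:DWZ}, so $U\in Z_k'$. The kernel of $\pi_k$ has dimension $\dim U_\out-1$. It contains $\bar\alpha_k(U_\out)$ because $\gamma_k(U_\out)\subseteq D_\inn$. Therefore $U_\out$ contains the line $\ker\bar\alpha_k=\im\beta_k$, so $U\in Z_k''$. This proves the claim.

Over $\Gr_\uf(X)$, the spaces
\[
E_k=\bar\beta_k^{-1}(U_\inn)\,/\,\bar\alpha_k(U_\out)
\]
form a vector bundle by \eqref{eq:DWZ}, and $\bar\beta_k$ induces a surjection $E_k\to U_\inn/D_\inn$. By our choice of dimensions, $\pi_k$ is surjective if and only if $\bar U_k/\bar\alpha_k(U_\out)$ is the image of a splitting of this surjection. Hence the preimage of $S$ in $O$, which is open, is the affine bundle of such splittings for all $k\in K$.

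Under the additional hypotheses, all extensions of vector bundles on $S$ split. The bundle $U_\inn/D_\inn$ is an extension of tautological subbundles by the constant bundle $(A\cap R)_\inn/D_\inn$, so it is trivial. The kernel of $E_k\to U_\inn/D_\inn$ contains
\begin{equation}\label{eq:sub}
\bar\alpha_k(A_\out)/\bar\alpha_k(U_\out)\ \cong\ A_\out/U_\out ,
\end{equation}
which is a sum of tautological quotient bundles. The quotient by this subbundle is the constant bundle $\bar\beta_k^{-1}(D_\inn)/\bar\alpha_k(A_\out)$. So the kernel is trivial as well, and the splittings form a trivial bundle over $S$.
\end{proof}

\subsection{Classes in the Grothendieck ring}

\begin{prop}\label{prop:class}
Assume that $f_w<\dim X_w$. Then there are integers $m_k\geq1$ such that $\prod_k(\LL^{m_k}-1)\,[\Gr_\uf(X)]$ is a $\Z[\LL]$-linear combination of classes of cluster Grassmannians of the $\mu_H(Q',W')$ with $H\subseteq K$. If $K=\{k\}$, then $\mu_kN$ has a quiver Grassmannian with class
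\begin{equation}\label{eq:class}
[Z_k']+[\PP^{m_k-1}]\,[Z_k'']+(\LL^{m_k}-1)\,[\Gr_\uf(X)].
\end{equation}
\end{prop}

\begin{proof}
Put $m_k=\dim\ker\bar\beta_k+\dim U_\inn-\dim U_\out$, so that $E_k$ has rank $m_k+1$. There are $\kappa\geq2$ arrows $k\to w$. Hence the subbundle \eqref{eq:sub} of $E_k$ has rank at least $2$, and $m_k\geq1$.

For $U\in Z$, let $\varphi_k(U)$ be the class of the variety of all $\bar U_k$ as in \eqref{eq:fibre} with $\dim\bar U_k=\dim U_\out$. By \eqref{eq:DWZ}, this variety is a point if $U\in Z_k'\setminus Z_k''$. It is $\PP^{m_k-1}$ if $U\in Z_k''\setminus Z_k'$, and it is $\PP^{m_k}$ if $U\in Z_k'\cap Z_k''$. Over each of these three strata, we obtain a Zariski locally trivial bundle. In terms of characteristic functions,
\[
(\LL^{m_k}-1)\,\mathbf 1_{Z_k'\cap Z_k''}\ =\ \varphi_k-\mathbf 1_{Z_k'}-[\PP^{m_k-1}]\,\mathbf 1_{Z_k''}.
\]
We multiply these identities over all $k\in K$, and we sum over the strata of $Z$, weighted by their classes. The left hand side gives $\prod_k(\LL^{m_k}-1)[\Gr_\uf(X)]$.

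Up to a coefficient in $\Z[\LL]$, each term on the right hand side has a factor $\varphi_k$ for $k$ in some subset $H\subseteq K$, and a factor $\mathbf 1_{Z_l'}$ or $\mathbf 1_{Z_l''}$ for each $l\notin H$. It gives the class of a quiver Grassmannian of $\mu_HN$, whose dimension vector at $l$ is $0$ or $1$ respectively. Now apply Lemma \ref{lem:variable}. For $K=\{k\}$, we obtain \eqref{eq:class}.
\end{proof}

\section{Universality}

\subsection{Coordinate subspaces}\label{sec:coordinate}
In this section, we take $n=a=b=1$ and write $x_u,y_u,z_u$ for the elements in Lemma \ref{lem:base}. Let $(K_u)_{u\in L}$ be a family of subsets of $K$, and put $L_k=\{u\mid k\in K_u\}$. After adding singletons to the family, with repetitions allowed, we can assume that all $L_k$ have the same cardinality, and that it is at least $3$. Then the hypotheses of section \ref{sec:quiver} hold.

For $u\in L_k$, there is exactly one $3$-cycle through the arrow $u\to k$. Its coefficient in $W$ is nonzero, since otherwise $\mu_k(Q,W)$ would have a $2$-cycle between $o$ and $u$. So $(*)$ holds for every nondegenerate potential, and $X^k$ is the submodule of $P_o$ with support $L_k\cup\{w\}$. Thus
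\[
X_w=\CC^K,\qquad X_u=\CC^{K_u},
\]
and the maps $X_u\to X_w$ are the inclusions.

We always take $f_w=|K|-3$. A subspace $U_w\subseteq\CC^K$ of this dimension determines vectors $v_k$, for $k\in K$, that span the three-dimensional space $V=\CC^K/U_w$. A point of $\Gr_\uf(X)$ is such a configuration together with an $f_u$-dimensional space of linear relations among $(v_k)_{k\in K_u}$ for each $u$. The \emph{stratum} of a matroid of rank $3$ on $K$ is the variety of all $U_w$ for which the $v_k$ realize this matroid.

\subsection{Matroid strata}

\begin{thm}\label{thm:matroid}
Let $S$ be the stratum of a simple matroid of rank $3$. There are a quiver, a cluster variable and a dimension vector such that, for every nondegenerate potential, the corresponding cluster Grassmannian has an open subset isomorphic to $S\times\A^r$ for some $r$.
\end{thm}

\begin{proof}
We may assume that $S\neq\emptyset$. Let the $K_u$ be the lines of the matroid with at least three points, with $f_u=|K_u|-2$, together with singletons as above, with $f_u=0$.

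Consider the open subset of $\Gr_\uf(X)$ where every basis of the matroid gives a basis of $V$. On this subset, the $v_k$ realize the matroid, and the subspace at $u$ consists of all relations among $(v_k)_{k\in K_u}$. So the subset is isomorphic to $S$. It is affine. The tautological bundles are trivial on it, since the matroid provides a basis of $V$ and of the span of each $K_u$.

Every nondegenerate potential on $\mu_KQ'$ arises by mutation from one on $Q$, up to right-equivalence. By Proposition \ref{prop:open}, it therefore remains to prove that $S\subseteq Z^\circ$.

Fix $U^0\in S$ and $J\subseteq K$. Since the $Z_J$ form a finite closed cover of $Z$, it suffices to show that $U_o=D_o$ for all $U$ in a neighbourhood of $U^0$ in $Z_J$. Put $J'=K\setminus J$ and $A^J=\bigoplus_{k\in J}A^k$. By \eqref{eq:ZJ}, we regard the points of $Z_J$ as submodules of
\[
A^J\oplus(P_o\otimes\CC^{J'}).
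\]
The second summand is $\CC^{J'}$ at every vertex of $B$. The $x_u$ and $y_u$ act on it as the identity, and the $z_u$ act as zero. The submodule $U^0$ is the preimage of the given subrepresentation of $X$ under $A^J\oplus\bigoplus_{l\in J'}X^l\to X$. The condition to be proved becomes $U_o=A^J_o$.

For $U$ near $U^0$, the space $U_o$ is the graph of a linear map $\theta:A^J_o\to\CC^{J'}$. Since $A^J$ is generated at $L$, we have $A^J_o=\sum_uz_u(A^J_w)$. So we must show that $\theta(z_u\xi)=0$ for all $u\in L$ and $\xi\in A^J_w$.

\emph{First case: the $v_l$ for $l\in J'$ span $V$.} Then the projection $U_w\to A^J_w$ is surjective for $U=U^0$, and hence for all nearby $U$. Choose $(\xi,\eta)\in U_w$. Then $(z_u\xi,0)=z_u(\xi,\eta)$ lies in $U_o$, so $\theta(z_u\xi)=0$.

\emph{Second case: $J'$ has rank at most $2$.} The elements of $U^0_u$ of the form $(0,\eta)$ are the relations among the $v_l$ with $l\in K_u\cap J'$. Since the matroid is simple, a nonzero relation of this kind forces $K_u$ to be the line spanned by $J'$. This happens for at most one $u$. Hence the map
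\[
\bigoplus_{u\in L}U_u\longrightarrow\Big(\bigoplus_{u\in L}A^J_u\Big)\oplus\CC^{J'},\qquad(\xi_u,\eta_u)_u\longmapsto\Big((\xi_u)_u,\ \sum_u\eta_u\Big)
\]
is injective for $U=U^0$, and thus for all nearby $U$. By \eqref{eq:relations}, we have $y_uz_u=0$, and therefore
\[
\big(0,\theta(z_u\xi)\big)=y_u\big(z_u\xi,\theta(z_u\xi)\big)\ \in\ U_u .
\]
As $\sum_uz_u=0$, this family of vectors lies in the kernel of the above map. So $\theta(z_u\xi)=0$ for all $u$.
\end{proof}

\begin{cor}\label{cor:murphy}
Part \eqref{main1} of the main theorem holds.
\end{cor}

\begin{proof}
We use the following theorem of Mn\"ev and Lafforgue (\cite[Th\'eor\`eme I.14]{Laf}). Let $\mathcal Y$ be an affine scheme of finite type over $\Z$. Then there is a matroid of rank $3$ whose stratum, modulo rescaling of the vectors, is isomorphic to an open subscheme of some $\mathcal Y\times\A^s$ that maps onto $\mathcal Y$.

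Deleting parallel elements does not change this quotient, so we can assume that the matroid is simple. The stratum is the product of the quotient with a torus. Indeed, one writes the configuration as a matrix with respect to a basis of the matroid, and normalizes the entries along a spanning forest of the bipartite graph of nonzero entries.

The variety $Y$ has a model over a number field. We regard this model as a scheme over $\QQ$ and extend it to a scheme $\mathcal Y$ as above. Then $Y$ is open and closed in $\mathcal Y_\CC$. Since a torus is open in an affine space, the claim follows from Theorem \ref{thm:matroid}.
\end{proof}

\begin{cor}\label{cor:birational}
Every irreducible variety defined over $\overline\QQ$ is stably birational to an irreducible component of a cluster Grassmannian. There are a quiver, a cluster variable and a dimension vector whose cluster Grassmannian has no cell decomposition for any nondegenerate potential.
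\end{cor}

\begin{proof}
Apply Corollary \ref{cor:murphy} to a nonempty affine open subset of the variety. The closure of the resulting irreducible open subset is a component. If a variety has a cell decomposition, then each of its components contains a dense cell and is rational. So an elliptic curve gives the second claim.
\end{proof}

\subsection{Generating the Grothendieck ring}

\begin{thm}\label{thm:classes}
Part \eqref{main2} of the main theorem holds.
\end{thm}

\begin{proof}
The classes with the asserted property form a $\Z[\LL]$-module $\mathcal M$. We first show that $\mathcal M$ contains the class of every matroid stratum of rank $3$.

Let $K_u$ run through all nonempty subsets of $K$, and put $\nu_u=\dim(U_w\cap\CC^{K_u})$. The matroid strata are the loci where all $\nu_u$ are constant. Over such a stratum, $\Gr_\uf(X)$ is a Zariski locally trivial bundle with fibre $\prod_u\Gr(f_u,\nu_u)$. The matrix of classes $[\Gr(i,j)]$, with $0\leq i,j\leq|K_u|$, is unitriangular over $\Z[\LL]$. Hence the class of each stratum is a $\Z[\LL]$-linear combination of the $[\Gr_\uf(X)]$. These lie in $\mathcal M$ by Proposition \ref{prop:class}.

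By additivity, we can assume that $Y$ is affine. After introducing auxiliary variables, $Y$ is the set of solutions $(s_0,\dotsc,s_r)$ of $s_0=1$ and of finitely many equations $s_is_j=s_l$ and $s_i+s_j=s_l$. We use the classical construction of von Staudt. To a solution, we attach a basis $v_1,v_2,v_3$ of $V$ and the vectors
\[
a_i=v_1-s_iv_2,\qquad b_i=v_2-s_iv_3,\qquad c_i=v_1-s_iv_3,\qquad d_{ij}=v_1-s_iv_2-s_jv_3 .
\]
Let $K$ index all these vectors. Rescaling them gives a subvariety of $\Gr(|K|-3,|K|)$ that is isomorphic to $Y\times\Gm^{|K|-1}$.

This subvariety is defined by the vanishing and nonvanishing of determinants. Indeed, such conditions express that $v_1,v_2,v_3$ form a basis, that the missing coordinates above vanish, that the leading coordinates do not, and that $a_0$ and $b_0$ have two nonzero coordinates. We can then rescale so that $a_0=v_1-v_2$ and $b_0=v_2-v_3$. The dependence of the triples
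\[
(a_i,b_0,c_i),\quad(a_0,b_i,c_i),\quad(a_i,v_3,d_{ij}),\quad(c_j,v_2,d_{ij})
\]
says that all vectors have the displayed form for some $s_i$. Finally, $(a_i,b_j,c_l)$ is dependent if and only if $s_is_j=s_l$, and $(d_{ij},b_0,c_l)$ is dependent if and only if $s_i+s_j=s_l$.

So the subvariety is a disjoint union of matroid strata. Thus $(\LL-1)^{|K|-1}[Y]$ lies in $\mathcal M$, and so does $[Y]$.
\end{proof}

\section{Quivers with four vertices}

Let $d\geq3$. We take $L=L_k=\{u\}$, $K=\{k\}$, $n=b=d$ and $a=3$, so that $\kappa=2d$. The vertices of $Q$ are $o,u,w,k$, and $\mu_kN$ is the representation of a single cluster variable.

The three vectors $h_1,h_2,h_3\in\CC^d\otimes\CC^d$ are square matrices whose entries are coefficients of $W$. For general matrices, the equation
\[
\det(s_1h_1+s_2h_2+s_3h_3)=0
\]
defines a smooth curve $Y\subseteq\PP^2$ of degree $d$. This follows from Bertini's theorem, since the matrices of corank at least $2$ have codimension $4$. A potential is nondegenerate as soon as it avoids countably many hypersurfaces (\cite[Corollary 7.4]{DWZ1}). So we can choose a nondegenerate $W$ for which this equation defines a smooth curve.

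\begin{thm}\label{thm:four}
For such a potential, $\mu_kN$ has a quiver Grassmannian with an open subset that is an affine bundle over $Y$. It also has a quiver Grassmannian with nonzero odd cohomology that does not have polynomial point count. Neither has a cell decomposition.
\end{thm}

\begin{proof}
By Lemma \ref{lem:base}, the arrows $u\to w$ give a basis of the dual space of $(P_o)_u$. Hence a linear form $\lambda$ on $(P_o^d)_w=\CC^d$ vanishes on the submodule generated by $h\in(P_o^d)_u$ if and only if $h\lambda=0$.

Since $Y$ is smooth, the matrix $\sum s_ih_i$ has corank exactly $1$ at every point of $Y$, and it is invertible elsewhere. This implies $(*)$. For $(f_u,f_w)=(1,d-1)$, it also gives
\[
\Gr_\uf(X)=\Big\{(s,\lambda)\in\PP^2\times\PP^{d-1}\ \Big|\ \sum s_ih_i\lambda=0\Big\}\ \cong\ Y .
\]

On $Z_k'$ we have $U\subseteq A$, and on $Z_k''$ we have $U\supseteq A\cap R$. In both cases $U_o=D_o$ by a comparison of dimensions. Thus $Z^\circ=Z$, and Proposition \ref{prop:open} with $S=Y$ proves the first claim. The closure of this open subset is a component birational to some $Y\times\A^r$. It is not rational since $Y$ has genus $g\geq1$, so there is no cell decomposition.

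For the second claim, we use \eqref{eq:class}. The variety $Z_k'$ is the Grassmannian of subrepresentations of dimension $(1,3d-1)$ of $A/D$, which is the projective Kronecker representation of dimension $(3,3d)$. So $Z_k'$ is a projective bundle over $\PP^2$. The variety $Z_k''=\Gr_\uf(\rad P_o^d)$ is a projective bundle over $\PP^{d-1}$. Hence $\mu_kN$ has a quiver Grassmannian whose class is
\[
(\LL^m-1)\,[Y]\ +\ (\text{a polynomial in }\LL)
\]
for some $m\geq1$. Its Hodge--Deligne polynomial has the coefficient $-g$ in bidegree $(m+1,m)$.

A negative coefficient can only come from cohomology in odd degree. A nonzero coefficient off the diagonal excludes a cell decomposition. By Katz's theorem (\cite{Katz}), it also excludes polynomial point count.
\end{proof}

\begin{ex}\label{ex:nine}
Let $d=3$, so that $Y$ is an elliptic curve. By the table, $Q'$ has $6$ arrows $u\to k$, $6$ arrows $k\to w$ and $15$ arrows $k\to o$. Hence $\mu_kQ'$ has the following arrows, with the indicated multiplicities:
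\[
k\xrightarrow{\,6\,}u,\qquad u\xrightarrow{\,39\,}w,\qquad u\xrightarrow{\,87\,}o,\qquad w\xrightarrow{\,8\,}o,\qquad w\xrightarrow{\,6\,}k,\qquad o\xrightarrow{\,15\,}k .
\]
Start from this quiver and mutate at $k,u,o,u,o,w,o,u,k$, in this order. For a very general potential, the cluster variable produced by the last mutation has the properties stated in Theorem \ref{thm:four}.
\end{ex}

\end{document}
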